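\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\let\leq=\leqslant
\let\geq=\geqslant
\let\Box=\square
\newcommand{\termDef}[1]{\textbf{\textit{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\depth}{\mathtt{d}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\aFL}{\mathbf{FL_{ew}}}
\newcommand{\KA}{4\mathbb{K}_{\mathcal{A}}}
\newcommand{\fKA}{\omega 4\mathbb{K}_{\mathcal{A}}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Undecidability of transitive modal many-valued logics]
{A short proof of undecidability for transitive modal many-valued logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

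\begin{abstract}
This paper concerns local consequence over transitive Kripke models valued in
residuated lattices. Vidal proved that this relation is undecidable, already
with three variables and also over finite models, for a family of classes of
chains that covers the standard MV and Product algebras. We give a short proof
of her theorem. Our premises force the value of each variable at a world to
depend only on the depth of that world, so no witnesses have to be chosen and
no submodel has to be extracted. We then show that the same formulas work for
algebras that are not linearly ordered, as Vidal conjectured, and that over
chains a single variable suffices.
\end{abstract}

\maketitle

\section{Introduction}

Modal many-valued logics interpret formulas in Kripke models whose worlds carry
truth degrees, with $\Box$ and $\Diamond$ read as an infimum and a supremum over
the successors. They go back to Fitting \cite{Fi92} and H\'ajek \cite{Ha98}, and
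their computational behaviour depends both on the algebra of degrees and on the
class of frames. Over arbitrary frames, local consequence is decidable for the
standard G\"odel algebra \cite{CaMeRo17} and for the standard MV algebra
\cite{Vi21}. Over transitive frames, Vidal \cite[Theorem~3.1]{Vi21} showed that
it is undecidable for every class of weakly-archimedean $\aFL$-chains that is
not $n$-contractive for any $n$.\footnote{Statements of \cite{Vi21} are numbered
as in its arXiv version.} This covers the standard MV algebra, the standard
Product algebra and the class of finite MV chains.

The only proof of that theorem we know of is the original one. It is a reduction
from the Post Correspondence Problem, as are the earlier undecidability proofs
for fuzzy description logics \cite{CeSt13,BoDiPe15} and the later one for global
consequence \cite{Vi22}. Two words are stored in two variables $v$ and $w$, and
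each world chooses a pair of words to append to those stored in $\Box v$ and
$\Box w$. Different successors may choose differently, so these two infima might
come from unrelated sequences of choices. Most of the proof deals with this
difficulty \cite[Lemmas~3.4--3.7]{Vi21}. One shows that the infima are attained,
uses an extra premise to find a common witness for them, extracts a linear
submodel from the witnesses, checks that it still satisfies the premises, and
finally reads a solution from it.

In this paper we remove the difficulty by encoding a deterministic process. We
write premises under which all worlds of the same depth receive the same values,
and these values decrease as the depth grows. The branching of the frame is then
irrelevant, and one induction computes the values in an arbitrary countermodel.
To stay within three variables, we iterate a function of Collatz type, whose
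whole state is a single number. Each iteration needs the quotient of that number
by a fixed modulus $p$. We obtain it by waiting: the number is left unchanged
until the depth equals the quotient. The modal part of the proof consists of
Lemma~\ref{lem:step} and Proposition~\ref{prop:main}, and the only outside result
used is the undecidability of halting for two-counter machines.

Several ingredients are borrowed. From \cite{Vi21} we keep the representation of
numbers as powers of a variable of constant value, the use of a formula
$\psi\to y\psi$ to keep those powers distinct, and the use of the
weakly-archimedean condition to make the depth finite. The simulation of counter
machines by Collatz functions is due to Conway \cite{Co72} (see also
\cite[Section~7.1]{Sa15}), and Lemma~\ref{lem:collatz} is a routine variant of
it, which we prove in full. Our waiting rule is related to Ben-Amram's
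simulation of such functions by piecewise affine maps in two integer variables
\cite{Be15}.

Section~\ref{sec:prel} fixes the definitions and presents the undecidable problem
we start from. Section~\ref{sec:undec} proves Vidal's theorem.
Section~\ref{sec:ext}, which is not needed for that proof, strengthens the
theorem in two ways. It removes the assumption of linearity, confirming for this
theorem the conjecture made in a footnote of \cite[Section~3]{Vi21}, and it
lowers the number of variables to two in general and to one over chains.

\section{Preliminaries}\label{sec:prel}

We follow the terminology of \cite{Vi21}, and we let $\N=\{0,1,2,\ldots\}$.

\begin{definition}
An \termDef{$\aFL$-algebra}
$\alg{A}=\langle A;\wedge,\vee,\cdot,\to,0,1\rangle$ is a bounded lattice with a
commutative monoid operation $\cdot$, whose unit is the top element $1$, and an
operation $\to$ such that $ab\leq c$ is equivalent to $a\leq b\to c$. It is
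\begin{itemize}
\item a \termDef{chain} if its order is linear;
\item \termDef{$n$-contractive} if it satisfies the identity $a^{n+1}=a^n$;
\item \termDef{weakly-archimedean} if $ab=a$ whenever $a\leq b^n$ for all
$n\in\N$.
\end{itemize}
\end{definition}

Formulas are built from variables with the above operations, $\Box$ and
$\Diamond$. We put $\psi^0\coloneqq 1$,
$\psi\leftrightarrow\chi\coloneqq(\psi\to\chi)(\chi\to\psi)$ and
$\Box^{+}\psi\coloneqq\psi\wedge\Box\psi$. In every $\aFL$-algebra we have
$ab\leq a$. Moreover, $a\to b=1$ exactly when $a\leq b$, and
$a\leftrightarrow b=1$ exactly when $a=b$.

\begin{definition}
An \termDef{$\alg{A}$-Kripke model} $\langle W,R,e\rangle$ consists of a
non-empty set $W$, a relation $R\subseteq W\times W$, and a value $e(t,v)\in A$
for each world $t\in W$ and variable $v$. The propositional connectives are
computed in $\alg{A}$ at each world, and
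\[
e(t,\Box\psi)\coloneqq\bigwedge_{Rts}e(s,\psi),\qquad
e(t,\Diamond\psi)\coloneqq\bigvee_{Rts}e(s,\psi).
\]
The model is \termDef{safe} if all these infima and suprema exist. A formula
$\psi$ \termDef{holds} at $t$ if $e(t,\psi)=1$.
\end{definition}

For a class of algebras $\mathcal{A}$, we write $\KA$ for the class of safe
models over members of $\mathcal{A}$ in which $R$ is transitive, and $\fKA$ for
those in which $W$ is also finite. A model with finitely many worlds is always
safe. For a class of models $\mathbb{C}$ and a finite set of formulas $\Gamma$,
the \termDef{local consequence} $\Gamma\vdash_{\mathbb{C}}\varphi$ means that, in
every model in $\mathbb{C}$, $\varphi$ holds at each world where all formulas of
$\Gamma$ hold.

\begin{definition}
The \termDef{depth} $\depth(t)\in\N\cup\{\infty\}$ of a world $t$ is the supremum
of the lengths $n$ of the paths $t=t_0\,R\,t_1\,R\cdots R\,t_n$.
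\end{definition}

The following two observations will be used repeatedly.

\begin{lemma}\label{lem:basic}
Let $\alpha$ be an element of an $\aFL$-algebra $\alg{A}$.
\begin{enumerate}[\upshape(1)]
\item If $m<n$ and $\alpha^m\leq\alpha^n$, then $\alpha^l=\alpha^m$ for all
$l\geq m$.
\item Let $0=n_0\leq n_1\leq\cdots$ be integers, and let $t$ be a world of finite
depth in an $\alg{A}$-Kripke model. If $e(s,\psi)=\alpha^{n_{\depth(s)+1}}$ for
every successor $s$ of $t$, then $e(t,\Box\psi)=\alpha^{n_{\depth(t)}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we have $\alpha^m\leq\alpha^n\leq\alpha^{m+1}\leq\alpha^m$, so
$\alpha^m\alpha=\alpha^m$. For (2), if $\depth(t)=0$ then both sides are $1$.
Otherwise the largest depth of a successor of $t$ is $\depth(t)-1$, and $\psi$
takes its least value at the successors of that depth.
\end{proof}

It remains to present the undecidable problem. A \emph{two-counter machine} has
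finitely many states, among them an initial one and a different, final one. Given
a non-final state and the information of which of its two counters are zero, its
program specifies a new state and increments $\delta,\varepsilon\in\{-1,0,1\}$
for the counters, never decreasing a counter that is zero. It is undecidable
whether such a machine, started in the initial state with both counters at zero,
reaches the final state \cite[Chapter~14]{Mi67}.

\begin{definition}
An \termDef{expanding Collatz function} is a map $g\colon\N\to\N$ presented by
integers $p\geq3$, $a_i\geq p$ and $b_i\geq 2p$ (for $0\leq i<p$) through
\[
g(pd+i)=a_id+b_i\qquad(d\in\N,\ 0\leq i<p).
\]
Its \termDef{orbit} is the set $\{0,g(0),g(g(0)),\ldots\}$. We say that $g$ is
\termDef{accepting} if its orbit contains a number congruent to $1$ modulo $p$.
\end{definition}

The bounds on the coefficients guarantee that $g(n)>n+p$ for all $n$.

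\begin{lemma}[after Conway \cite{Co72}]\label{lem:collatz}
It is undecidable whether an expanding Collatz function is accepting.
\end{lemma}

\begin{proof}
Given a two-counter machine, assign distinct primes $\pi_j\geq5$ to its states
$j$, and let $p=6\prod_j\pi_j$ and $q=2p+1$. A \emph{code} of the configuration
with state $j$ and counters $r,s$ is any number $2^r3^s\pi_jq^l$ with $l\in\N$.
Since $q$ is coprime to $p$, the residue of this code modulo $p$ is divisible by
$\pi_j$ and by no other state prime, so it is neither $0$ nor $1$. It is
divisible by $2$ exactly when $r>0$, and by $3$ exactly when $s>0$.

Suppose that $i<p$ is divisible by exactly one state prime $\pi_j$, and that $j$
is not final. Read in the above way, $i$ determines an instruction
$j',\delta,\varepsilon$. Let $\rho_i=2^{\delta}3^{\varepsilon}\pi_{j'}/\pi_j$.
The denominator of $\rho_i$ divides both $p$ and $i$, so $a_i=q\rho_ip$ and
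$b_i=q\rho_ii$ are positive multiples of $q$, and $g(n)=q\rho_in$ for $n\equiv i$.
Let $a_0=p$ and $b_0=q\pi_{j_0}$, where $j_0$ is the initial state. For all
remaining $i$, let $a_i=p$ and $b_i=q$.

Then $g(0)$ is a code of the initial configuration. Further, $g$ sends each code
of a non-final configuration to a code of the next configuration, and each code
of a final configuration to a number congruent to $1$. Hence $g$ is accepting if
and only if the machine reaches its final state.
\end{proof}

\section{Undecidability of local deduction over transitive models}
\label{sec:undec}

In this section $\mathcal{A}$ is a class of weakly-archimedean $\aFL$-chains
which, for each $n\in\N$, has a member that is not $n$-contractive. These are the
hypotheses of \cite{Vi21}.

\begin{theorem}[Vidal]\label{th:undec}
The relations $\vdash_{\KA}$ and $\vdash_{\fKA}$ are undecidable, and so are
their three-variable fragments.
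\end{theorem}

The theorem will follow from Proposition~\ref{prop:main}. Fix an expanding
Collatz function $g$, and for $d\in\N$ let
\[
m_d\coloneqq\text{the least element of the orbit of $g$ that is at least }pd.
\]
Then $0=m_0\leq m_1\leq\cdots$. Since $g(n)>n+p$ for all $n$, we have
\begin{equation}\label{eq:rec}
m_{d+1}=
\begin{cases}
m_d&\text{if }m_d\geq pd+p,\\
g(m_d)=a_id+b_i&\text{if }m_d=pd+i\text{ with }0\leq i<p.
\end{cases}
\end{equation}
For the same reason $pk$ and $pk+1$ are never both in the orbit, and so
\begin{equation}\label{eq:acc}
g\text{ is accepting}\quad\Longleftrightarrow\quad
m_k=pk+1\text{ for some }k\in\N.
\end{equation}

We use three variables: a unit $y$, a clock $z$ and a register $x$. Their
intended values at a world $t$ of finite depth are, for some fixed element
$\alpha$,
\begin{equation}\label{eq:values}
e(t,y)=\alpha,\qquad e(t,z)=\alpha^{\depth(t)},\qquad
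e(t,x)=\alpha^{m_{\depth(t)+1}}.
\end{equation}
By Lemma~\ref{lem:basic}(2), if $t$ has finite depth and all its successors
satisfy \eqref{eq:values}, then
\begin{equation}\label{eq:boxes}
e(t,\Box(yz))=\alpha^{\depth(t)},\qquad e(t,\Box x)=\alpha^{m_{\depth(t)}}.
\end{equation}
Accordingly, we transcribe \eqref{eq:rec} as the formula
\[
\sigma_g\coloneqq
\bigl((\Box x\to z^py^p)\wedge(x\leftrightarrow\Box x)\bigr)\vee
\bigvee_{0\leq i<p}
\bigl((\Box x\leftrightarrow z^py^i)\wedge(x\leftrightarrow z^{a_i}y^{b_i})\bigr).
\]
Let $\Gamma_g$ consist of the premises
\begin{enumerate}[(P1)]
\item $(\Diamond y\to y)\wedge(y\to\Box y)$,
\item $\Box^{+}(z\leftrightarrow\Box(yz))$,
\item $\Box^{+}\sigma_g$,
\item $\Box x\leftrightarrow z^py$,
\end{enumerate}
and let the conclusion be
\[
\varphi\coloneqq\Box x\to(y\cdot\Box x).
\]

We first check that $\sigma_g$ performs one step of \eqref{eq:rec}, even when
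some powers of $\alpha$ coincide.

\begin{lemma}\label{lem:step}
Let $t$ be a world of a safe model over a chain, with $e(t,y)=\alpha$,
$e(t,z)=\alpha^d$ and $e(t,\Box x)=\alpha^{m_d}$. Then $\sigma_g$ holds at $t$ if
and only if $e(t,x)=\alpha^{m_{d+1}}$.
\end{lemma}

\begin{proof}
Put $\beta=e(t,x)$. The disjuncts of $\sigma_g$ hold at $t$ exactly under the
respective conditions
\begin{align*}
&(\mathrm{a})&\alpha^{m_d}&\leq\alpha^{pd+p}\quad\text{and}\quad
  \beta=\alpha^{m_d},\\
&(\mathrm{b}_i)&\alpha^{m_d}&=\alpha^{pd+i}\quad\text{and}\quad
  \beta=\alpha^{g(pd+i)}.
\end{align*}
If $\beta=\alpha^{m_{d+1}}$, then one of them is true by \eqref{eq:rec}, so
$\sigma_g$ holds. Conversely, if $\sigma_g$ holds then, by linearity, one of them
is true. We show that each of them implies $\beta=\alpha^{m_{d+1}}$.
\begin{itemize}
\item Assume (a). If $m_d\geq pd+p$, then $m_{d+1}=m_d$. Otherwise, by
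Lemma~\ref{lem:basic}(1), the powers of $\alpha$ are constant from the exponent
$m_d$ on. In both cases $\alpha^{m_d}=\alpha^{m_{d+1}}$.
\item Assume $(\mathrm{b}_i)$. If $m_d=pd+i$, then $m_{d+1}=g(pd+i)$. Otherwise
the powers of $\alpha$ are constant from the exponent $\min\{m_d,pd+i\}$ on, and
both $g(pd+i)$ and $m_{d+1}$ are at least this exponent. In both cases
$\alpha^{g(pd+i)}=\alpha^{m_{d+1}}$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:main}
For every expanding Collatz function $g$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $g$ is accepting;
\item $\Gamma_g\nvdash_{\fKA}\varphi$;
\item $\Gamma_g\nvdash_{\KA}\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) implies (ii). By \eqref{eq:acc} there is $k$ with $m_k=pk+1$. Choose
$\alg{A}\in\mathcal{A}$ and $\alpha\in A$ with $\alpha^{pk+2}<\alpha^{pk+1}$.
Take any finite transitive frame without cycles that has a world $u$ of depth
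$k$, for instance $\langle\{0,\ldots,k\},>\rangle$, and evaluate the variables by
\eqref{eq:values}. Then (P1) holds everywhere because $y$ is constant, (P2) by
\eqref{eq:boxes}, and (P3) by \eqref{eq:boxes} and Lemma~\ref{lem:step}. At $u$,
both $\Box x$ and $z^py$ have the value $\alpha^{pk+1}$. So (P4) holds at $u$,
while $\varphi$ does not.

That (ii) implies (iii) is trivial.

(iii) implies (i). Suppose that, in a model in $\KA$, $\Gamma_g$ holds at $u$ and
$\varphi$ does not. Put $\alpha=e(u,y)$ and $c=e(u,\Box x)$, so that
$c\alpha\neq c$. Let $U$ consist of $u$ and its successors. By transitivity, $U$
is closed under successors. For every successor $t$ of $u$, (P1) gives
\[
e(t,y)\leq e(u,\Diamond y)\leq\alpha\leq e(u,\Box y)\leq e(t,y).
\]
Thus $y$ has the value $\alpha$ throughout $U$. By (P2) and (P3), the formulas
$z\leftrightarrow\Box(yz)$ and $\sigma_g$ hold throughout $U$.

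In particular, $e(t,z)\leq\alpha\,e(s,z)$ whenever $t\in U$ and $Rts$. Also
$c\leq e(u,z)$ by (P4), so a path of length $n$ from $u$ yields $c\leq\alpha^n$.
As the algebra is weakly-archimedean and $c\alpha\neq c$, this cannot happen for
all $n$. Hence $k\coloneqq\depth(u)$ is finite, and so is the depth of every
world in $U$.

Now every $t\in U$ satisfies \eqref{eq:values}, by induction on its depth.
Indeed, if the successors of $t$ do, then $t$ satisfies \eqref{eq:boxes}. The
formula $z\leftrightarrow\Box(yz)$ then gives the value of $z$ at $t$, and
Lemma~\ref{lem:step} gives that of $x$.

Finally, \eqref{eq:boxes} and (P4) at $u$ give $c=\alpha^{m_k}=\alpha^{pk+1}$. If
the two exponents were different, Lemma~\ref{lem:basic}(1) would give
$c\alpha=c$. So $m_k=pk+1$, and $g$ is accepting.
\end{proof}

The set $\Gamma_g$ is computable from the presentation of $g$, and only $x,y,z$
occur in $\Gamma_g$ and $\varphi$. Theorem~\ref{th:undec} therefore follows from
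Lemma~\ref{lem:collatz} and Proposition~\ref{prop:main}.

\section{Non-linear algebras and fewer variables}\label{sec:ext}

From now on $\mathcal{A}$ is a class of weakly-archimedean $\aFL$-algebras, not
necessarily chains, which for each $n$ has a member that is not $n$-contractive.

Linearity was used only once above, in Lemma~\ref{lem:step}, to pass from
$\sigma_g$ to one of its disjuncts. That step takes place at a single world, so
it can be replaced by a propositional argument by cases. We need the standard
fact \cite{GaJiKoOn07} that, for an element $\theta$ of an $\aFL$-algebra, the
relation
\[
a\sim_\theta b\quad\Longleftrightarrow\quad
\theta^l\leq a\leftrightarrow b\text{ for some }l\in\N
\]
is a congruence. Clearly $\theta\sim_\theta1$.

\begin{theorem}\label{th:nonlinear}
Lemma~\ref{lem:step} holds over every $\aFL$-algebra. Consequently,
Proposition~\ref{prop:main} and Theorem~\ref{th:undec} hold without the
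assumption of linearity.
\end{theorem}

\begin{proof}
Keep the notation of the proof of Lemma~\ref{lem:step}. Let
$\theta_0,\ldots,\theta_p$ be the values at $t$ of the disjuncts of $\sigma_g$,
and suppose that their join is $1$. We must show that $\beta=\alpha^{m_{d+1}}$.

In the quotient by $\sim_{\theta_j}$, the classes of $\alpha$ and $\beta$ satisfy
one of the conditions (a), $(\mathrm{b}_i)$. We showed, without using linearity,
that each of these implies the desired equality. Hence
$\beta\sim_{\theta_j}\alpha^{m_{d+1}}$, and we can choose $l\geq1$ such that
$\theta_j^l\leq\beta\leftrightarrow\alpha^{m_{d+1}}$ for all $j$. The product
distributes over joins, and in a product of $(p+1)l$ factors taken from
$\theta_0,\ldots,\theta_p$ some factor occurs at least $l$ times. Therefore
\[
1=(\theta_0\vee\cdots\vee\theta_p)^{(p+1)l}
\leq\theta_0^l\vee\cdots\vee\theta_p^l
\leq\beta\leftrightarrow\alpha^{m_{d+1}}.\qedhere
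\]
\end{proof}

The number of variables can be lowered by substitution, with no further analysis
of arbitrary models.

\begin{theorem}\label{th:variables}
The two-variable fragments of $\vdash_{\KA}$ and $\vdash_{\fKA}$ are undecidable.
If the members of $\mathcal{A}$ are chains, so are the one-variable fragments.
\end{theorem}

\begin{proof}
Suppose that a substitution instance of $\Gamma_g\vdash\varphi$ fails in a model
in $\KA$. Giving each variable the values of the formula that replaces it, we
obtain a safe model on the same frame in which $\Gamma_g\vdash\varphi$ fails, so
$g$ is accepting. It is thus enough to compute from $g$ an instance that fails in
$\fKA$ whenever $g$ is accepting. In that case, take $k$ and $\alpha$ as in the
first part of the proof of Proposition~\ref{prop:main}. By that proof, we only
need a finite transitive model without cycles, with a world of depth $k$, in
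which the formulas replacing $x,y,z$ have the values \eqref{eq:values}.

For two variables, keep $x$, and replace $y$ by $Y\coloneqq v\vee\Diamond v$ and
$z$ by $\Box v$. On the frame $\langle\{0,\ldots,k\},>\rangle$ put
$e(d,x)=\alpha^{m_{d+1}}$ and $e(d,v)=\alpha^{d+1}$. Then $e(d,Y)=\alpha$ and
$e(d,\Box v)=\alpha^d$, as required.

For one variable, replace $y$ by $Y$, and $x$ and $z$ respectively by
\[
X\coloneqq Y^{b_0}\wedge\Box v,\qquad Z\coloneqq\Box\bigl(v\vee(v\to X)\bigr).
\]
Take the worlds $0,1,\ldots,k$ and $1',\ldots,k'$. Let the successors of $d$ and
of $d'$ be all worlds, primed or not, with index smaller than $d$, so that both
have depth $d$. Put
\[
e(d,v)=\alpha^{d+1},\qquad e(d',v)=\alpha^{m_{d+2}}.
\]
\begin{itemize}
\item The largest value of $v$ is $e(0,v)=\alpha$, and $0$ is a successor of
every other world. So $Y$ has the value $\alpha$ everywhere.
\item Since $g(0)=b_0\geq2p$, we have $m_1=m_2=b_0$. Hence $X$ has the value
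$\alpha^{m_{d+1}}$ at depth $d\leq1$. At depth $d\geq2$, the least value of $v$
at a successor is $e((d-1)',v)=\alpha^{m_{d+1}}\leq\alpha^{b_0}$, so the same is
true.
\item It follows that $v\to X$ has the value $1$ at every primed world. At an
unprimed world $d<k$, the inequality $e(d,v)\leq e(d,v\to X)$ would give
$\alpha^{2d+2}\leq\alpha^{m_{d+1}}$. As $m_{d+1}\geq p(d+1)>2d+2$, the powers of
$\alpha$ would be constant from the exponent $2d+2\leq pk+1$ on, against the
choice of $\alpha$. By linearity, $v\vee(v\to X)$ has the value $\alpha^{d+1}$ at
$d$. So $Z$ has the value $\alpha^d$ at depth $d$, for all $d\leq k$.\qedhere
\end{itemize}
\end{proof}

Over chains this is optimal. Formulas without variables take only the values $0$
and $1$, so for them both relations agree with the classical modal logic
$\mathsf{K4}$, which is decidable and has the finite model property.

\section{Conclusions and future work}

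We have reproved the undecidability theorem of \cite{Vi21} with premises that
leave a countermodel no freedom: once the value of $y$ is fixed, the values of
$x$ and $z$ are functions of the depth. The same reduction applies to algebras
that are not chains and, after a substitution, to one-variable formulas over
chains.

The method leaves two questions unanswered. The weakly-archimedean condition is
used only to exclude infinite depth, but we do not know how to dispense with it,
as would be needed to cover the whole varieties of MV and Product algebras. Also,
the reduction relies on the premises having the value $1$ exactly, so it does not
settle the decidability of validity over transitive models.

\end{document}
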